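\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\J}{\mathcal J}
\newcommand{\bJ}{\bar{\mathcal J}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title{Bernstein--Gelfand--Gelfand sequences by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \v Cap, Slov\'ak and Sou\v cek
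on Bernstein--Gelfand--Gelfand sequences for parabolic geometries. It
covers the smooth and the holomorphic case and includes the strong
invariance of all operators. The strongly invariant operators on a
natural bundle form a finite--dimensional algebra. The one operator
which has to be inverted is not a zero divisor in this algebra, as its
constant term shows, and so it is a unit. This replaces the inductions,
Neumann series and eigenvalue products of earlier proofs, and it leaves
no invariance to be checked afterwards.
\end{abstract}

\maketitle

\section{Introduction}

Parabolic geometries are the Cartan geometries modeled on quotients
$G/P$ of semisimple Lie groups by parabolic subgroups. Motivated by the
resolutions of Bernstein--Gelfand--Gelfand \cite{BGG} and Lepowsky
\cite{Lep} and by work of Baston \cite{Bas}, \v Cap, Slov\'ak and
Sou\v cek \cite{CSS} associated to each $G$--module $\V$ a sequence of
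natural differential operators on all such geometries. These operators
act between the bundles induced by the cohomologies $H^n(\g_-,\V)$. They
are \emph{strongly invariant}, which means that they come from
homomorphisms of semi--holonomic jet modules. They form a complex
whenever the twisted de~Rham sequence does, and the two complexes then
have the same cohomology. Our aim is a simpler proof of these results.

The difficulty lies in the splitting operators, which lift sections of
the cohomology bundles to differential forms. In \cite{CSS} they are
assembled from maps which are equivariant only on certain recursively
defined submodules of jet modules. Calderbank and Diemer \cite{CD}
reduced the problem to the inversion of a single first order operator
$T=\partial^*d$ on the image of Kostant's codifferential $\partial^*$.
They choose a Weyl structure and expand the inverse in a Neumann series
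involving the inverse of Kostant's Laplacian. For strong invariance they
observe that the construction can be repeated on infinite semi--holonomic
jets. A parallel construction on Carnot--Carath\'eodory spaces is due to
Rumin \cite{Rum}. \v Cap and Sou\v cek \cite{Cas,Rel} later obtained the
splitting operators and the inverse as polynomials in an invariant
operator. These are built from the eigenvalues of the Casimir operator or
of the Laplacian on the successive quotients of a filtration. See
\cite{DH,Cap,KS} for further versions and recent accounts.

These proofs all construct the required operators by working through the
filtration by homogeneity. We do not construct the inverse at all.
Instead we regard $T$ as an element of the algebra of strongly invariant
operators, before any geometry has been chosen. This algebra has finite
dimension, because its elements commute with the grading element. A look
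at the term of lowest order shows that multiplication by $T$ is
injective. Hence it is surjective, and $T$ has an inverse, which is
strongly invariant because it lies in the algebra. No Laplacian, spectral
information, Weyl structure, series expansion or induction over a
filtration is involved. Beyond the definitions, the only input is the
adjointness of $\partial$ and $\partial^*$, for which we include a proof.

Only this way of obtaining the inverse is claimed to be new. The
adjointness is due to Kostant \cite{Kos}. That the grading element bounds
the order of an invariant operator is familiar, compare
\cite[Section 5]{CSS}. The formulae which express the splitting operator
and the homotopy through $T^{-1}$ are those of \cite{CD} and \cite{Rum},
and the fact that $T^{-1}$ is a polynomial in $T$ is known from
\cite{Rel}.

The paper is arranged as follows. Section \ref{sec2} fixes the setting.
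Section \ref{sec3} introduces strongly invariant operators, with proofs
of the few properties we need. The dimension count is Proposition
\ref{key}, and the main results are Theorems \ref{split} and \ref{main}.
Together with Proposition \ref{order} they contain Theorem 4.8,
Proposition 4.9 and Theorem 4.13 of \cite{CSS}. As with any argument
based on a natural homotopy, the global equivariant section assumed there
in the holomorphic case is not needed. Section \ref{sec5} gives an
example, and the Appendix proves the adjointness.

\section{Parabolic geometries}\label{sec2}

We recall the standard setting, for which \cite[Chapter 3]{book} is a
general reference.

\subsection{}\label{alg}
Let $\g=\g_{-k}\oplus\dots\oplus\g_k$ be a $|k|$--graded semisimple Lie
algebra over $\K=\mathbb R$ or $\mathbb C$, with no simple ideal
contained in $\g_0$. Write $\g_-$ and $\p_+$ for the sums of the
components of negative and of positive degree, and put
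$\p=\g_0\oplus\p_+$. The \emph{grading element} $E\in\g_0$ satisfies
$[E,X]=jX$ for $X\in\g_j$. Let $G$ be a Lie group with Lie algebra $\g$.
The subgroups preserving the grading and the filtration by the spaces
$\g_j\oplus\dots\oplus\g_k$ are denoted by $G_0$ and $P$. They have Lie
algebras $\g_0$ and $\p$, and $P=G_0\exp(\p_+)$.

The Killing form $\beta$ identifies $\p_+$ with $(\g/\p)^*$ as a
$P$--module and with $\g_-^*$ as a $G_0$--module. We fix a basis
$\eta_1,\dots,\eta_m$ of $\p_+$ consisting of homogeneous elements, of
degrees $|\eta_a|\geq1$, and the dual basis $\xi_1,\dots,\xi_m$ of
$\g_-$. All modules are finite--dimensional over $\K$. For $\K=\mathbb C$,
all groups, representations, manifolds and sections are holomorphic.

\subsection{}
A \emph{parabolic geometry} of type $(G,P)$ is a principal $P$--bundle
$\cG\to M$ with a Cartan connection $\omega$. Thus
$\omega\in\Omega^1(\cG,\g)$ is $P$--equivariant, trivializes $T\cG$, and
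maps the fundamental vector field of $Y\in\p$ to $Y$. Its curvature
function is
$$\kappa(X,X')=[X,X']-\omega([\omega^{-1}(X),\omega^{-1}(X')]).$$
The geometry is \emph{flat} if $\kappa=0$ and \emph{torsion--free} if
$\kappa$ has values in $\p$. Neither normality nor regularity will be
assumed.

For a $P$--module $\W$, let $\Gamma(\W)$ be the space of sections of
$\cG\times_P\W$, viewed as equivariant functions $\cG\to\W$. For any
function $s$ on $\cG$ and $X\in\g$ we put
$\nabla_Xs=\omega^{-1}(X)\cdot s$, and we abbreviate $\nabla_{\xi_a}$ to
$\nabla_a$.

\section{Semi--holonomic jets and the algebra of strongly invariant
operators}\label{sec3}

The notions of this section are those of \cite[Section 3]{CSS}. See
\cite{ES} for the dual language of semi--holonomic Verma modules.

\subsection{Jet modules}\label{jets}
Following \cite{CD}, we describe the first jet prolongation of a
$P$--module $\W$ as the $P$--submodule
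$$\J^1\W=\{(w,\varphi)\in\W\oplus\Hom(\g,\W):
\varphi(Y)=-Y\cdot w\text{ for all }Y\in\p\}.$$
This is functorial in $\W$. For $s\in\Gamma(\W)$, $Y\in\p$ and $b\in P$
we have $\nabla_Ys=-Y\cdot s$ and
$(\nabla_Xs)(ub)=b^{-1}\cdot(\nabla_{\Ad(b)X}s)(u)$. Therefore
$(s,\nabla s)\in\Gamma(\J^1\W)$. The components $w_0=w$ and
$w_a=\varphi(\xi_a)$ identify $\J^1\W$ with $\W\oplus(\p_+\otimes\W)$ as
a $G_0$--module, which is the form used in \cite{CSS}.

An element of the $r$--fold iterate $\J^1\cdots\J^1\W$ is then a family
$(w_{a_1\dots a_r})$ with $0\leq a_i\leq m$. Putting one index equal to
zero defines $r$ homomorphisms onto the previous iterate, and the
\emph{semi--holonomic jet module} $\bJ^r\W$ is the submodule on which
they agree. This says that $w_{a_1\dots a_r}$ depends only on the word
which remains when the zeros are deleted. So the elements of $\bJ^r\W$
are the families $(w_I)$ indexed by the words $I=a_1\dots a_j$ of length
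$0\leq j\leq r$ in the letters $1,\dots,m$. The map
$(w_I)\mapsto\sum\eta_{a_1}\otimes\dots\otimes\eta_{a_j}\otimes w_I$ is an
isomorphism of $G_0$--modules
\begin{equation}\label{G0}
\bJ^r\W\cong\textstyle\bigoplus_{j=0}^r(\otimes^j\p_+)\otimes\W .
\end{equation}
Put $\nabla_I=\nabla_{a_1}\cdots\nabla_{a_j}$ and
$|I|=|\eta_{a_1}|+\dots+|\eta_{a_j}|$. Iterating the first order case, we
get $(\nabla_Is)\in\Gamma(\bJ^r\W)$ for all $s\in\Gamma(\W)$.

\subsection{Definition}
A \emph{formal operator} from $\W$ to $\W'$ is a finite sum
$F=\sum_IF_I\nabla_I$ with coefficients $F_I\in\Hom(\W,\W')$. Here the
$\nabla_I$ are treated as linearly independent symbols, and products are
defined by $(F_I\nabla_I)(F'_J\nabla_J)=F_IF'_J\nabla_{IJ}$. We say that
$F$ has order $\leq r$ if only words of length $\leq r$ occur. Such an
$F$ is \emph{strongly invariant} if
$$\bJ^r\W\to\W',\qquad (w_I)\mapsto\textstyle\sum_IF_Iw_I$$
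is a $P$--homomorphism. The choice of $r$ does not matter, since the
truncation $\bJ^{r+1}\W\to\bJ^r\W$ is a surjective $P$--homomorphism. We
write $\cS(\W,\W')$ for the vector space of strongly invariant operators.
Its elements of order zero are the $P$--homomorphisms $\W\to\W'$.

By \ref{jets}, each $F\in\cS(\W,\W')$ defines a natural differential
operator $\Gamma(\W)\to\Gamma(\W')$ on every parabolic geometry of type
$(G,P)$, and products act as compositions. Hence an identity between
formal operators holds on all geometries, whatever their curvature.

\begin{lem}\label{cat}
(1) Products of strongly invariant operators are strongly invariant.

(2) If all coefficients of $F\in\cS(\W,\W')$ vanish on a submodule $\U$,
then $F$ descends to an element of $\cS(\W/\U,\W')$.

(3) If $F\in\cS(\W,\W')$ and $F_I\neq0$, then $|I|=\lambda'-\lambda$ for
eigenvalues $\lambda$ and $\lambda'$ of $E$ on $\W$ and $\W'$. In
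particular, $\cS(\W,\W)$ is a finite--dimensional algebra.
\end{lem}
\begin{proof}
(1) Inside the $(r+t)$--fold iterate of $\J^1$ we have
$\bJ^{r+t}\W\subset\bJ^r(\bJ^t\W)$, the inclusion being
$(w_K)\mapsto((w_{IJ})_J)_I$. If $F$ and $F'$ have orders $\leq r$ and
$\leq t$, then the $P$--homomorphism $F\circ\bJ^r(F')$ restricts on this
submodule to $(w_K)\mapsto\sum F_IF'_Jw_{IJ}$. This is the map defined by
$FF'$.

(2) The $P$--homomorphism $\bJ^r\W\to\bJ^r(\W/\U)$ is surjective.

(3) By \eqref{G0}, equivariancy under $E$ reads $EF_I-F_IE=|I|F_I$. So
$|I|$ is an eigenvalue of $E$ on $\Hom(\W,\W')$, and hence a difference
as claimed. Since the length of $I$ is at most $|I|$, only finitely many
words qualify.
\end{proof}

\subsection{The twisted exterior derivative}\label{twist}
Fix a $G$--module $\V$ and put $C^n=\Lambda^n\p_+\otimes\V$. We identify
$Y_1\wedge\dots\wedge Y_n\otimes v$ with the map
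$(X_1,\dots,X_n)\mapsto\det(\beta(Y_i,X_j))v$. Then $C^n$ consists of the
alternating $n$--linear maps $\g^n\to\V$ which vanish if one argument
lies in $\p$, and $\Gamma(C^n)=\Omega^n(M;VM)$ for $VM=\cG\times_P\V$.
Restricted to $\g_-$, these maps are the cochains of $\g_-$ with values
in $\V$. The Lie algebra differential $\partial:C^n\to C^{n+1}$ is given,
for $X_i\in\g_-$, by
\begin{equation}\label{del}
\begin{split}
(\partial f)(X_0,\dots,X_n)={}&\sum_i(-1)^iX_i\cdot
f(X_0,\dots\widehat{X_i}\dots,X_n)\\
&+\sum_{i<j}(-1)^{i+j}
f([X_i,X_j],X_0,\dots\widehat{X_i}\dots\widehat{X_j}\dots,X_n).
\end{split}
\end{equation}
It satisfies $\partial^2=0$ and is equivariant for $G_0$, but in general
not for $P$. Writing $\varepsilon_af=\eta_a\wedge f$, the \emph{twisted
exterior derivative} $d_\V$ of \cite{CSS} is the formal operator
$$d=\partial+\textstyle\sum_a\varepsilon_a\nabla_a .$$

\begin{prop*}
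The operator $d$ lies in $\cS(C^n,C^{n+1})$.
\end{prop*}
\begin{proof}
For $(f,\varphi)\in\J^1C^n$ and arbitrary $X_i\in\g$, let
$\psi(X_0,\dots,X_n)$ be the right hand side of \eqref{del} plus
$\sum_i(-1)^i\varphi(X_i)(X_0,\dots\widehat{X_i}\dots,X_n)$. Then $\psi$
is alternating and depends $P$--equivariantly on $(f,\varphi)$. If
$X_0\in\p$, only the terms with $i=0$ survive. Their sum is the value of
$X_0\cdot f+\varphi(X_0)\in C^n$ on $(X_1,\dots,X_n)$, which is zero. So
$\psi\in C^{n+1}$, and restriction to $\g_-$ shows that
$\psi=\partial f+\sum_a\eta_a\wedge\varphi(\xi_a)$.
\end{proof}

\section{Construction of the Bernstein--Gelfand--Gelfand sequences}

\subsection{The codifferential}\label{codiff}
The differential $\partial^*:C^{n+1}\to C^n$ of the Lie algebra homology
of $\p_+$ is
\begin{equation}\label{codel}
\begin{split}
\partial^*(Y_0\wedge\dots\wedge Y_n\otimes v)={}&\sum_i(-1)^{i+1}
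Y_0\wedge\dots\widehat{Y_i}\dots\wedge Y_n\otimes Y_i\cdot v\\
+\sum_{i<j}(-1)^{i+j}&[Y_i,Y_j]\wedge Y_0\wedge\dots\widehat{Y_i}\dots
\widehat{Y_j}\dots\wedge Y_n\otimes v .
\end{split}
\end{equation}
It is a $P$--homomorphism with square zero. So we have $P$--modules
$$B^n=\im\partial^*\ \subset\ Z^n=\ker\partial^*\ \subset\ C^n,
\qquad H^n=Z^n/B^n,$$
and the projection $\pi:Z^n\to H^n$. Collecting the terms with $i=0$ in
\eqref{codel} gives
\begin{equation}\label{cartan}
\partial^*(Y\wedge f)=-Y\cdot f-Y\wedge\partial^*f\qquad(Y\in\p_+).
\end{equation}
Thus $\p_+$ acts trivially on $H^n$, and the action of $P$ factors
through $G_0$. The following lemma of Kostant is proved in the Appendix.

\begin{lem*}
$C^n=\ker\partial\oplus B^n=\im\partial\oplus Z^n$.
\end{lem*}

It follows that $Z^n\cap\ker\partial$ is a complement both to $B^n$ in
$Z^n$ and to $\im\partial$ in $\ker\partial$. Hence
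$H^n\cong H^n(\g_-,\V)$ as $G_0$--modules. For the construction we need
just one consequence of the lemma:
\begin{equation}\label{inj}
\partial^*\partial\text{ is injective on }B^n.
\end{equation}
Indeed, if $f\in B^n$ and $\partial^*\partial f=0$, then
$\partial f\in\im\partial\cap Z^{n+1}=0$, and so
$f\in\ker\partial\cap B^n=0$.

Now we come to the dimension count.

\begin{prop}\label{key}
The operator $T=\partial^*d|_{B^n}$ is a unit of the algebra
$\cS(B^n,B^n)$, and its inverse is a polynomial in $T$.
\end{prop}
\begin{proof}
By Lemma \ref{cat}, $T$ lies in $\cS(B^n,B^n)$ and generates a
finite--dimensional subalgebra $\K[T]$. Let $F\in\K[T]$ be nonzero, and
let $I$ be a shortest word with $F_I\neq0$. Since
$T=\partial^*\partial+\sum_a\partial^*\varepsilon_a\nabla_a$, the
coefficient of $\nabla_I$ in $TF$ is $\partial^*\partial F_I$, which is
nonzero by \eqref{inj}. So multiplication by $T$ is injective on $\K[T]$.
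It is therefore surjective, and $1$ lies in its image.
\end{proof}

\begin{thm}\label{split}
For each $n$ there is a unique strongly invariant operator
$L\in\cS(H^n,Z^n)$ such that $\pi L=1$ and $\partial^*dL=0$. On every
real or complex parabolic geometry of type $(G,P)$, a form
$s\in\Gamma(Z^n)$ satisfies $\partial^*ds=0$ if and only if $s=L\pi s$.
\end{thm}
\begin{proof}
Put $Q=T^{-1}\partial^*\in\cS(C^{n+1},B^n)$. The identities
$TT^{-1}=T^{-1}T=1$ give
\begin{equation}\label{Q}
\partial^*dQ=\partial^*,\qquad Qd|_{B^n}=1 .
\end{equation}
By the second of these, $1-Qd\in\cS(Z^n,Z^n)$ vanishes on $B^n$. By Lemma
\ref{cat}(2) it equals $L\pi$ for some $L\in\cS(H^n,Z^n)$. Now $\pi Q=0$
gives $\pi L=1$, and the first identity in \eqref{Q} gives
$\partial^*dL=0$.

If $s\in\Gamma(Z^n)$ and $\partial^*ds=0$, then $Qds=0$, so $s=L\pi s$.
The converse follows from $\partial^*dL=0$. The same computation with a
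formal operator in place of $s$ proves that $L$ is unique.
\end{proof}

\subsection{Definition}
Since $\partial^*dL=0$, the operator $dL$ has values in $Z^{n+1}$. So we
obtain strongly invariant operators
$$D=\pi dL\in\cS(H^n,H^{n+1}).$$
On each parabolic geometry of type $(G,P)$ they form the
\emph{Bernstein--Gelfand--Gelfand sequence}, or \emph{BGG--sequence},
$$0\longrightarrow\Gamma(H^0)\xrightarrow{\ D\ }\Gamma(H^1)
\xrightarrow{\ D\ }\dots\xrightarrow{\ D\ }\Gamma(H^m)\longrightarrow0.$$
By the uniqueness of $L$, these are the operators constructed in
\cite{CSS}. The jet module homomorphisms defining them do not depend on
the geometry, so they are curved analogs of the operators on $G/P$.

\begin{thm}\label{main}
Consider a real or complex parabolic geometry of type $(G,P)$ on $M$ and
a $G$--module $\V$.

(1) If $d^2$ maps $\Gamma(Z^n)$ into $\Gamma(Z^{n+2})$, then $dL=LD$ on
$\Gamma(H^n)$.

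(2) If the twisted de~Rham sequence $(\Omega^*(M;VM),d)$ is a complex,
then so is the BGG--sequence, and $L$ is a homotopy equivalence between
them. In particular, $L$ induces an isomorphism in cohomology. The same
holds for the sequences of sheaves of local sections.
\end{thm}
\begin{proof}
(1) For $\alpha\in\Gamma(H^n)$, the form $s=dL\alpha$ lies in
$\Gamma(Z^{n+1})$, and $\partial^*ds=0$ by assumption. Theorem
\ref{split} gives $s=L\pi s=LD\alpha$.

(2) By (1), $LD^2=d^2L=0$. Since $L$ is injective, $D^2=0$, and $L$ is a
chain map. The operator $\Pi=1-dQ-Qd$ commutes with $d$. From \eqref{Q}
and $\partial^*Q=0$ we get $\partial^*\Pi=0$, and hence also
$\partial^*d\Pi=\partial^*\Pi d=0$. So Theorem \ref{split} shows that
$$L(\pi\Pi)=\Pi=1-dQ-Qd .$$
As $L$ is an injective chain map, this implies that $\pi\Pi$ is a chain
map. Finally, $QL=0$ and $QdL=0$ give $(\pi\Pi)L=1$. Thus $\pi\Pi$ is a
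homotopy inverse of $L$. All maps used are differential operators, so the
argument applies to sheaves as well.
\end{proof}

\begin{cor}
(1) On a flat parabolic geometry, the BGG--sequence is a complex which
computes the de~Rham cohomology with coefficients in the flat bundle
$VM$. It is a resolution of the sheaf of parallel sections of $VM$, which
on $G/P$ is the constant sheaf $\V$.

(2) On a torsion--free parabolic geometry, the BGG--sequence of a trivial
module $\V$ is a complex which computes the de~Rham cohomology with
coefficients in $\V$.
\end{cor}
\begin{proof}
View $s\in\Gamma(C^n)$ as a horizontal equivariant $\V$--valued form on
$\cG$. The covariant exterior derivative of the connection induced by
$\omega$ on $VM$ is $s\mapsto d_{\mathrm{dR}}s+\omega\wedge s$.
Evaluating this on the fields $\omega^{-1}(X_i)$, we get the expression
$\psi$ of \ref{twist} with $[X_i,X_j]$ replaced by
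$[X_i,X_j]-\kappa(X_i,X_j)$. If $\kappa$ has values in $\p$, this change
has no effect, so $d$ is the covariant exterior derivative. Its square is
then the action of the curvature on $\V$, which vanishes in both cases.
Now apply Theorem \ref{main} and the Poincar\'e lemma. On $G/P$, the
parallel sections are the functions $g\mapsto g^{-1}\cdot v$ with
$v\in\V$.
\end{proof}

Theorem 4.8 of \cite{CSS} also locates the values of $L$ and bounds its
order. This is easily recovered.

\begin{prop}\label{order}
Let $\U_0\subset Z^n\cap\ker\partial$ be a $G_0$--submodule and let
$\U\subset Z^n$ be the $P$--submodule it generates, so that
$\pi(\U)=\pi(\U_0)$. Then $L$ restricts to an element of
$\cS(\pi(\U_0),\U)$. If the eigenvalues of $E$ on $\U$ lie in
$\{i_0,\dots,i_0+r\}$, then the restrictions of $L$ and $D$ to
$\pi(\U_0)$ are given by $P$--homomorphisms
$$\bJ^r(\pi(\U_0))\to\U\qquad\text{and}\qquad
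\bJ^{r+1}(\pi(\U_0))\to H^{n+1}.$$
\end{prop}
\begin{proof}
By \eqref{cartan}, on $Z^n$ we have
$\partial^*d=\partial^*\partial-\sum_a\eta_a\cdot\nabla_a$. So the
element of $\cS(\U,Z^n/\U)$ induced by $\partial^*d$ has order zero,
that is, it is a $P$--homomorphism. It vanishes on
$\U_0\subset\ker\partial$, hence on $\U$. Thus all coefficients of
$\partial^*d$ preserve $\U$. The same is then true for
$L\pi=1-T^{-1}\partial^*d$, which is a polynomial in $\partial^*d$ by
Proposition \ref{key}. The bound on the orders follows from Lemma
\ref{cat}(3).
\end{proof}

\subsection{Remark}
Although the proof uses no formula for $L$, one can be read off
afterwards by comparing coefficients in $\pi L=1$ and $\partial^*dL=0$.
The constant term of $L$ is the inverse of
$\pi:Z^n\cap\ker\partial\to H^n$, and the other coefficients satisfy
$$L_{aI}=(\partial^*\partial|_{B^n})^{-1}(\eta_a\cdot L_I).$$
This is the recursion underlying \cite{CSS} and \cite{CD}. Its individual
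steps are in general only $G_0$--equivariant, which is why invariance
needs an argument when the recursion is taken as the starting point.

\section{Example}\label{sec5}

Let $G=SL(2,\K)$, let $P$ be a Borel subgroup, and let $\V=S^N\K^2$. Then
$m=1$, and we drop the index from $\xi_1$, $\eta_1$ and $\nabla_1$. Choose
a weight basis $v_0,\dots,v_N$ of $\V$ with $\xi\cdot v_j=v_{j-1}$, where
$v_{-1}=0$. For $j<N$, the vector $\eta\cdot v_j$ is a nonzero multiple
of $v_{j+1}$. So $B^0$ is spanned by $v_1,\dots,v_N$, the module $H^0$ by
the class of $v_0$, and $H^1=Z^1$ by $\eta\otimes v_N$. For
$s=\sum s_jv_j$ we have
$$ds=\eta\otimes\textstyle\sum_j(\nabla s_j+s_{j+1})v_j,\qquad
s_{N+1}=0 .$$
Hence $\partial^*ds=0$ means that $s_{j+1}=-\nabla s_j$ for $j<N$, and
Theorem \ref{split} gives
$$L\alpha=\textstyle\sum_{j=0}^N(-1)^j(\nabla^j\alpha)\,v_j,\qquad
D\alpha=(-1)^N(\nabla^{N+1}\alpha)\,\eta\otimes v_N .$$
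This is the classical invariant operator of order $N+1$ on curves with a
projective structure. The eigenvalues of $E$ on $\V$ run from $-N/2$ to
$N/2$, so the bounds in Proposition \ref{order} are attained.

\appendix
\section{Proof of Kostant's lemma}

We prove Lemma \ref{codiff} by the argument of \cite{Kos}, compare
\cite[Appendix B]{CSS}. The statement involves only the graded Lie
algebra $\g$ and its action on $\V$, and it can be checked after
complexification. So let $\K=\mathbb C$.

We use three textbook facts, see \cite[Chapters II, IV and VI]{Kna}. The
semisimple element $E$ lies in a Cartan subalgebra $\mathfrak h$. There
is a compact real form $\mathfrak u\subset\g$ containing all elements of
$\mathfrak h$ on which the roots are imaginary, so $iE\in\mathfrak u$.
And $\V$ has a Hermitian inner product $\langle\ ,\ \rangle$, linear in
the first argument, for which $\mathfrak u$ acts by skew--Hermitian maps.

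Let $\sigma$ be the conjugation of $\g$ with respect to $\mathfrak u$.
Then $\sigma E=-E$, so $\sigma(\p_+)=\g_-$. Moreover,
$\langle X\cdot v,v'\rangle=-\langle v,\sigma X\cdot v'\rangle$, and
$-\beta(X,\sigma X')$ is a Hermitian inner product on $\g$. Define a
sesquilinear form on $C^n$ by
$$(Y_1\wedge\dots\wedge Y_n\otimes v,\ f)=
\langle v,f(\sigma Y_1,\dots,\sigma Y_n)\rangle .$$
Expanding in an orthonormal basis of $\p_+$, we see that this is $(-1)^n$
times the induced inner product on $\Lambda^n\p_+\otimes\V$. So it is
Hermitian and definite. Since $\sigma$ preserves brackets, comparing
\eqref{del} and \eqref{codel} term by term gives
$(\partial^*f,f')=(f,\partial f')$. Hence $B^n=(\ker\partial)^\perp$ and
$Z^n=(\im\partial)^\perp$, which proves the lemma.\qed

\end{document}
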